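\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Cabs}{C^{2+|\cdot|}}

\begin{document}

\title{Period doubling at low smoothness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chandramouli, Martens, de Melo and Tresser proved that the period doubling renormalizations of an infinitely renormalizable $\Cabs$ unimodal map converge to the analytic fixed point, and that the convergence need not be exponential. We give a short proof. The passage from smooth to analytic maps rests on one inequality, which compares an iterate of the map with a composition of quadratic polynomials in the hyperbolic metric of an interval. It yields both the a priori bounds and the analyticity of the limits. From renormalization theory we use only the convergence theorem for holomorphic maps. Their results on slow convergence and on $C^{1+Lip}$ maps are derived from two explicit families on which renormalization acts as a shift.
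\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Interval maps at the end of a period doubling cascade share the same geometry at small scales. Feigenbaum \cite{Fe} and Coullet and Tresser \cite{CT} proposed to explain this by a renormalization operator with a hyperbolic fixed point that attracts all such maps. For holomorphic maps the picture was confirmed near the fixed point by Lanford \cite{La}, and globally by Sullivan \cite{Su}, McMullen \cite{McM} and Lyubich \cite{Ly}. Davie \cite{Da} carried hyperbolicity over to $C^{2+\alpha}$ maps; see \cite{FMP} for other combinatorics and for the history. Convergence is also known when the map is a quadratic polynomial composed with $C^2$ diffeomorphisms \cite{Su}, \cite{MP}.

Chandramouli, Martens, de Melo and Tresser \cite{CMMT} examined what is left of this picture with less smoothness. They introduced a class $\Cabs$, lying between $C^{2+\alpha}$ and $C^2$, in which renormalization still converges but the fixed point is no longer hyperbolic. They also showed that renormalization is chaotic on $C^{1+Lip}$ maps. Our purpose is to give a simpler proof of their convergence theorem. We include short proofs of their other theorems as well. We first recall the definitions.

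\bigskip

A $C^1$ map $f:[0,1]\to[0,1]$ is {\it unimodal} if $Df$ has exactly one zero $c$, and $c\in(0,1)$, $f(c)=1$, $f(1)=0$. It has a {\it quadratic tip} if $(1-f(x_n))/(x_n-c)^2$ has a finite positive limit along some sequence $x_n\to c$. Such a map is {\it renormalizable} if the intervals
$$I_0^1=[f^2(c),f^4(c)],\qquad I_1^1=[f^3(c),f(c)]$$
are disjoint, $c\in I^1_0$, and $f(I_0^1)=I_1^1$. Its {\it renormalization} is then
$$Rf=h^{-1}\circ f^2\circ h,$$
where $h$ is the decreasing affine map of $[0,1]$ onto $I_0^1$. If all $R^nf$ are renormalizable unimodal maps, $f$ is {\it infinitely renormalizable}.

For $a>0$ let
$$\mathbb C_a=\mathbb C\setminus\big((-\infty,-a]\cup[1+a,\infty)\big),\qquad q_c(x)=1-\Big(\frac{x-c}{1-c}\Big)^2 .$$
The {\it Epstein class} $\mathcal E_a$ consists of the maps $\phi\circ q_c$, where $0<c\le 1/2$ and $\phi$ is an increasing diffeomorphism of $[0,1]$ whose inverse extends to an injective holomorphic function on $\mathbb C_a$. The following classical theorem is the only result on renormalization that we quote.

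\begin{thm}[Sullivan, McMullen]\label{analytic}
There is a real analytic unimodal map $f_*$ with $Rf_*=f_*$ and nonzero second derivative at its critical point such that, for every $a>0$,
$$\lim_{n\to\infty}\ \sup\big\{\dist_0(R^ng,f_*):\ g\in\mathcal E_a\text{ infinitely renormalizable}\big\}=0 .$$
\end{thm}

This combines two statements, usually written in an affinely conjugate normalization. By Sullivan's complex bounds (\cite{Su}, \cite[\S VI.5]{MS}; see \cite{Le} for a recent proof), there are $n_0$ and $\mu>0$, depending only on $a$, such that $R^{n_0}g$ extends to a quadratic-like map of modulus at least $\mu$. For such maps the $n$-th renormalization is within $C(\mu)\theta^n$ of $f_*$, with $\theta<1$ (\cite{McM}, as stated in \cite[Theorem 2.2]{FMP}). Both statements concern holomorphic maps only. The holomorphic theory is an input in \cite{CMMT} too, in the stronger form given in \cite{Ly}.

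The results we prove are those of \cite[Theorems 1.2--1.8]{CMMT}. The class $\Cabs$ is defined in \S\ref{class}.

\begin{thm}\label{slow}
There is $d_*>0$ with the following property. For every sequence of positive numbers $d_n\to0$ there is an infinitely renormalizable $C^2$ unimodal map $f$ with a quadratic tip such that
$$\dist_0(R^nf,f_*)\ge \min(d_n,d_*)\qquad\text{for all } n\ge0 .$$
If $\sum d_n<\infty$, then $f$ can be chosen in $\Cabs$.
\end{thm}

The truncation at $d_*$ affects only finitely many $n$. It is left implicit in \cite{CMMT}, and some truncation is necessary because $\dist_0\le1$.

\begin{cor}\label{nonhyp}
The fixed point $f_*$ is hyperbolic neither among $C^2$ maps nor among $\Cabs$ maps.
\end{cor}

The main theorem says that convergence nevertheless holds in the smaller class.

\begin{thm}\label{main}
Every infinitely renormalizable $\Cabs$ unimodal map $f$ satisfies
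$$\dist_0(R^nf,f_*)\to0 .$$
\end{thm}

Below $C^2$ convergence fails. In the next statement, entropy means the supremum of the topological entropies of compact invariant sets, in either the $C^0$ or the $C^1$ topology.

\begin{thm}\label{lip}
On the $C^{1+Lip}$ unimodal maps with a quadratic tip, the operator $R$ has
\begin{itemize}
\item[(i)] a fixed point which is not $C^2$,
\item[(ii)] infinite entropy,
\item[(iii)] an orbit $R^nf$ whose critical points form a dense subset of a Cantor set.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main} occupies \S\S\ref{class}--\ref{conv} and is independent of the other proofs. The original argument uses a cross ratio estimate, the real Koebe lemma, bounded geometry, estimates for two sums of nonlinearities, a $C^1$ sandwich lemma, and contraction towards the unstable manifold of $f_*$. Here the single inequality of Lemma \ref{key} does the work of all the distortion estimates. We need only an upper bound on derivatives, and the gaps come from the observation that four iterates of a gap cover the whole interval. The unstable manifold plays no role.

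Several of the ideas are borrowed. Pulling back the neighbors of the shortest interval of a cycle, and identifying the limits as Epstein maps, go back to Sullivan \cite{Su}, \cite[Chapter VI]{MS}. Measuring the error of a composition in the hyperbolic coordinate of an interval is the point of view of \'Swi\c atek \cite{Sw}. Discarding the diffeomorphic factors of an iterate and keeping the quadratic ones is done in \cite{M}, \cite{AMM} and \cite{CMMT}. The examples in \S\ref{lipsec} and \S\ref{slowsec} are streamlined versions of those in \cite{CMMT}; nonsmooth fixed points were first found by Tresser \cite{Tr}. In \S\ref{lipsec} we do not ask the corners of the affine pieces to lie on a parabola, which makes the horseshoe construction of \cite{CMMT} unnecessary.

\section{Notation}

\begin{itemize}
\item $|I|$ is the length of $I$, and $\dist_k$ is the $C^k$ distance on $[0,1]$.
\item $K$ denotes a positive constant which may change from line to line. It may depend on the map or family under discussion, but never on the level $n$. We write $A\asymp B$ when $1/K\le A/B\le K$.
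\item Sequences are indexed from $0$, and $\sigma$ is the shift.
\end{itemize}

Let $f$ be infinitely renormalizable and $N=2^n$. Composing the rescalings gives an affine map $h_n$ with $R^nf=h_n^{-1}\circ f^N\circ h_n$. We write $c_n=h_n^{-1}(c)$ for the critical point of $R^nf$, and put
$$I_0^n=h_n([0,1]),\qquad I_j^n=f^j(I_0^n).$$
The following facts come from the definition by induction on $n$. The {\it cycle} $I_1^n,\dots,I_N^n$ consists of disjoint closed intervals. The last one is $I_N^n=I_0^n$, and $c$ is in its interior. The right endpoint of $I_1^n$ is $1$. Each $I_j^n$ contains exactly two intervals of the next cycle, namely $I_j^{n+1}$ and $I_{j+N}^{n+1}$.

\section{Renormalization of $C^{1+Lip}$ unimodal maps}\label{lipsec}

Fix $k\ge2$ and let $\Sigma$ be the space of sequences $s=(s_0,s_1,\dots)$ with terms in $\{2^{-1},\dots,2^{-k}\}$. For each of the finitely many triples $(s_0,s_1,s_2)$ choose a $C^2$ function $\gamma$ on $[s_0,1-s_0^2]$ with $D\gamma<0$ and
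$$\gamma(s_0)=1-s_0^2s_1^2,\quad D\gamma(s_0)=-\frac{s_0s_1}{s_2},\quad \gamma(1-s_0^2)=s_0,\quad D\gamma(1-s_0^2)=-\frac1{s_0}.$$
This is possible because both slopes are negative and $1-s_0^2s_1^2>s_0$.

Let $h_s(x)=s_0(1-x)$ and $H_n=h_s\circ h_{\sigma s}\circ\dots\circ h_{\sigma^{n-1}s}$. The intervals $H_n([0,1])$ have length $\ell_n=s_0\cdots s_{n-1}$ and shrink to a point $c(s)$. It satisfies
\begin{equation}\label{cs}
c(s)=s_0\big(1-c(\sigma s)\big),\qquad\text{and hence}\qquad s_0/2<c(s)<s_0 .
\end{equation}
Put $f_s(c(s))=1$. At every other point, define $f_s$ by the following recursion, which terminates:
$$
f_s(x)=\begin{cases}
1-s_0^2\big(1-f_{\sigma s}(1-x/s_0)\big), & 0\le x<s_0,\\
\gamma(x), & s_0\le x\le 1-s_0^2,\\
(1-x)/s_0, & 1-s_0^2\le x\le1 .
\end{cases}
$$

\begin{prop}
Each $f_s$ is a renormalizable $C^{1+Lip}$ unimodal map with a quadratic tip at $c(s)$, and $Rf_s=f_{\sigma s}$.
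\end{prop}

\begin{proof}
The recursion gives $f_s(0)=1-s_0^2$ and $Df_s(0)=s_0/s_1$. So the conditions on $\gamma$ make values and slopes match at $s_0$ and at $1-s_0^2$. Iterating the first line, we get
\begin{equation}\label{self}
1-f_s(H_n(x))=\ell_n^2\big(1-f_{\sigma^ns}(x)\big),\qquad x\in[0,1].
\end{equation}
This rescaling preserves second derivatives. Therefore, away from $c(s)$, the map $f_s$ is $C^1$ and piecewise $C^2$, with $Df_s\ne0$ and $|D^2f_s|\le K$. On $H_n([0,1])$ we have $|1-f_s|\le\ell_n^2$ and $|Df_s|\le K\ell_n$. Hence $f_s$ is a $C^{1+Lip}$ unimodal map.

At $x_n=H_n(1)$ we have
$$\frac{1-f_s(x_n)}{(x_n-c(s))^2}=\frac1{(1-c(\sigma^ns))^2}\in[1,4],$$
and a subsequence gives the quadratic tip. Finally, $I_0^1=[0,s_0]$, $I_1^1=[1-s_0^2,1]$, and
$$f_s^2(h_s(x))=\frac{1-f_s(h_s(x))}{s_0}=s_0\big(1-f_{\sigma s}(x)\big)=h_s(f_{\sigma s}(x)).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
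If $s$ is constant, then $Rf_s=f_s$. This map is affine on intervals which accumulate at $c(s)$. If it were $C^2$, then $D^2f_s(c(s))$ would vanish, contradicting the quadratic tip. This proves (i).

By \eqref{cs}, the number $c(s)$ determines $s_0$ and $c(\sigma s)$, and hence all of $s$. So $s\mapsto c(s)$ is a homeomorphism onto a Cantor set, and any $s$ with a dense orbit under $\sigma$ gives (iii).

If $s$ and $s'$ agree in their first $n+2$ terms, then $f_s=f_{s'}$ outside $H_n([0,1])$, so $\dist_1(f_s,f_{s'})\le K2^{-n}$. Thus $s\mapsto f_s$ is a continuous injection, and it conjugates the full shift on $k$ symbols to a restriction of $R$. Since $k$ is arbitrary, (ii) follows.
\end{proof}

\section{$\Cabs$ unimodal maps}\label{class}

Let $f$ be a $C^2$ unimodal map with $D^2f(c)\ne0$. As in \cite{CMMT}, we say that $f$ is $\Cabs$ if
\begin{equation}\label{def}
\int_0^1\frac{|\delta(x)|}{|x-c|}\,dx<\infty,\qquad\text{where}\quad \delta(x)=\frac{1}{D^2f(c)}\Big(D^2f(x)-\frac{Df(x)}{x-c}\Big).
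\end{equation}
The function $Df(x)/(c-x)$ extends to a positive continuous function on $[0,1]$. For $x\neq c$ its derivative is $D^2f(c)\delta(x)/(c-x)$. So \eqref{def} says exactly that
\begin{equation}\label{u}
Df(x)=(c-x)e^{u(x)}\qquad\text{with $u$ absolutely continuous.}
\end{equation}
This is all that we use about the smoothness of $f$.

Until the end of \S\ref{conv}, $f$ is an infinitely renormalizable map satisfying \eqref{u}. Extend $u$ continuously to $\mathbb R$, constant on each side of $[0,1]$, and extend $f$ by \eqref{u}. Each side of $c$ is then mapped diffeomorphically onto $(-\infty,1)$, and
\begin{equation}\label{quad}
|Df(x)|\asymp|x-c|,\qquad |I_1^n|\asymp|I_0^n|^2,\qquad \int_{\mathbb R}|Du|<\infty .
\end{equation}

\section{Distortion of hyperbolic length}

The {\it hyperbolic distance} on a bounded open interval $V=(\alpha,\beta)$ is
$$d_V(x,y)=|\rho_V(x)-\rho_V(y)|,\qquad \rho_V(x)=\log\frac{x-\alpha}{\beta-x}.$$
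Affine maps preserve it, and $|x-y|\le|V|\,d_V(x,y)$. If $J=[x,y]\subset V$ and $L,L'$ are the components of $V\setminus J$, then
\begin{equation}\label{length}
\exp d_V(x,y)=\Big(1+\frac{|J|}{|L|}\Big)\Big(1+\frac{|J|}{|L'|}\Big).
\end{equation}

Let $V_1,\dots,V_j$ be bounded open intervals with $c\notin V_i$ and $f(V_i)=V_{i+1}$ for $i<j$. Let $p_i:V_i\to V_{i+1}$ be the polynomial of the form $A-B(x-c)^2$ which agrees with $f$ at the endpoints of $V_i$. Put
$$F=f^{j-1}|_{V_1},\qquad P=p_{j-1}\circ\dots\circ p_1,\qquad \varepsilon=\sum_{i<j}\int_{V_i}|Du| .$$
We call $P$ the {\it quadratic model} of $F$.

\begin{lem}\label{key}
For all $x,y\in V_1$,
\begin{equation}\label{keyineq}
d_{V_1}(x,y)\le d_{V_j}\big(F(x),P(y)\big)+\varepsilon .
\end{equation}
Consequently,
\begin{itemize}
\item[(i)] $|F^{-1}-P^{-1}|\le\varepsilon|V_1|$ on $V_j$,
\item[(ii)] $d_{V_1}(x,y)\le d_{V_j}(F(x),F(y))+2\varepsilon$.
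\end{itemize}
\end{lem}

\begin{proof}
After a translation and a reflection of the variable, we may assume that $c=0$ and $V_i=(\alpha,\beta)$ with $\alpha\ge0$. Then
$$\rho_{(\alpha^2,\beta^2)}(x^2)=\rho_{V_i}(x)+\log\frac{x+\alpha}{x+\beta},$$
and the last term increases with $x$. So $p_i$ does not decrease hyperbolic distances.

Up to a common sign, $\rho_{V_{i+1}}(f(x))$ and $\rho_{V_{i+1}}(p_i(x))$ are
$$\log\frac{\int_\alpha^x te^{u(t)}dt}{\int_x^\beta te^{u(t)}dt}\qquad\text{and}\qquad\log\frac{\int_\alpha^x t\,dt}{\int_x^\beta t\,dt}.$$
They differ by at most the oscillation of $u$ on $V_i$. Hence, for $x,y\in V_i$,
$$d_{V_i}(x,y)\le d_{V_{i+1}}\big(p_i(x),p_i(y)\big)\le d_{V_{i+1}}\big(f(x),p_i(y)\big)+\int_{V_i}|Du| .$$
Iterating gives \eqref{keyineq}. If $z=P^{-1}(F(y))$, then \eqref{keyineq} gives $d_{V_1}(y,z)\le\varepsilon$, which implies (i). It also gives $d_{V_1}(x,z)\le d_{V_j}(F(x),F(y))+\varepsilon$, and the triangle inequality yields (ii).
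\end{proof}

\section{A priori bounds}\label{bounds}

Fix $n\ge1$, and write $N=2^n$ and $I_j=I_j^n$. Let $T_j\supset I_j$ be the open interval which extends, on each side, to the far endpoint of the neighboring interval of the cycle. On a side with no neighbor it extends to infinity. The two components of $T_j\setminus I_j$ are the {\it wings} of $I_j$. No point lies in more than three of $T_1,\dots,T_N$.

\begin{lem}\label{wings}
For $1\le j<N$, the branch of $f^{-1}$ which takes $I_{j+1}$ to $I_j$ is defined on $T_{j+1}$ and maps it into $T_j\setminus\{c\}$. The image under $f$ of either wing of $I_0$ contains the left wing of $I_1$.
\end{lem}

\begin{proof}
Let $L$ be a wing of $I_j$, $1\le j<N$. If $c\in L$, keep only the part between $I_j$ and $c$. Then $f$ is monotone on $I_j\cup L$, so $f(L)$ is adjacent to $I_{j+1}$. There are three cases: $L$ is unbounded, or it contains the interior of some $I_k$, or it ends at $c$. Accordingly, $f(L)$ is unbounded, or contains the interior of $I_{k+1}$, or contains the interior of $I_1$. In each case it contains the wing of $I_{j+1}$ on its side.

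If $L$ is a wing of $I_0$, then $f(L)$ has its right endpoint in $I_1$. It is unbounded or contains the interior of another interval of the cycle. So it contains the left wing of $I_1$.
\end{proof}

Thus any bounded open interval $V_j$ with $I_j\subset V_j\subset T_j$, where $1\le j\le N$, pulls back along the cycle to intervals $V_1,\dots,V_{j-1}$ with $I_i\subset V_i\subset T_i\setminus\{c\}$. Lemma \ref{key} applies to any part of this chain, and to the orbit of any open subinterval of one of its members. Since the $T_i$ overlap at most three times, we always have
\begin{equation}\label{eps}
\varepsilon\le3\int_{\mathbb R}|Du|\le K .
\end{equation}

\begin{lem}\label{space}
There is $a>0$, independent of $n$, such that both wings of $I_0$ have length at least $2a|I_0|$.
\end{lem}

\begin{proof}
Let $I_m$, $1\le m\le N$, be a shortest interval of the cycle. The open interval $V_m$ with the same midpoint and three times the length lies in $T_m$, and $I_m$ has hyperbolic length $\log4$ in it. By Lemma \ref{key}(ii) and \eqref{eps}, $I_1$ has hyperbolic length at most $K$ in the pullback $V_1\subset T_1$. By \eqref{length}, the left wing of $I_1$ therefore has length at least $|I_1|/K$. If $L$ is a bounded wing of $I_0$, then Lemma \ref{wings} and \eqref{quad} give
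$$|I_0|^2\le K|f(L)|\le K|L|\big(|I_0|+|L|\big).$$
This bounds $|L|/|I_0|$ from below.
\end{proof}

From now on, $V_N$ and $V_N'$ are the open intervals obtained by extending $I_0$ on each side by $a|I_0|$ and by $2a|I_0|$ respectively. Their pullbacks satisfy $I_j\subset V_j\subset V_j'\subset T_j$.

\begin{lem}\label{deriv}
For $1\le j\le N$ we have $|Df^{N-j}|\le K|I_0|/|I_j|$ on $I_j$, and $|V_j|\le K|I_j|$.
\end{lem}

\begin{proof}
Let $F=f^{N-j}$ and $x\in V_j$. Let $y$ be an endpoint of $V_j$ farthest from $x$, and let $z$ be the endpoint of $V'_j$ beyond $y$. Take $x'\in V_j$ close to $x$, on the side away from $y$. Apply Lemma \ref{key}(ii) to the points $x,y$ in the interval with endpoints $x'$ and $z$. By \eqref{length} and \eqref{eps},
$$\frac{|x-y|}{|x-x'|}\le K\Big(1+\frac{|F(x)-F(y)|}{|F(x)-F(x')|}\Big)\Big(1+\frac{|F(x)-F(y)|}{|F(y)-F(z)|}\Big).$$
Here $|x-y|\ge|V_j|/2$, $|F(x)-F(y)|\le(1+2a)|I_0|$ and $|F(y)-F(z)|=a|I_0|$. Multiply by $|F(x)-F(x')|$ and let $x'\to x$. We obtain
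$$|DF(x)|\le K|I_0|/|V_j| .$$
Since $|V_j|\ge|I_j|$, this gives the first claim. Integrating it over $I_j$ gives the second.
\end{proof}

\begin{prop}\label{apriori}
The maps $g=R^nf$, $n\ge1$, satisfy
$$|Dg(x)|\le K|x-c_n|,\qquad c_n\ge 1/K,\qquad g^3(c_n)-g^4(c_n)\ge1/K .$$
Moreover, $\sum_{j=1}^{2^n}|I_j^n|\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
By Lemma \ref{deriv} with $j=1$ and by \eqref{quad}, $|Df^N(x)|\le K|x-c|/|I_0|$ on $I_0$. Rescaling gives the first inequality. Write $z_i=g^i(c_n)$, so that $z_1=1$ and $z_2=0$. Then
$$c_n\le z_4=g(z_3)-g(1)\le K(1-z_3)=K\big(g(c_n)-g(0)\big)\le K^2c_n^2 ,$$
which gives the second.

Let $G=[z_4,z_3]$ be the gap between the two intervals of $g$. We have $z_6<c_n<z_5$. Indeed, $z_5\in[z_3,1]$; and $z_6$ corresponds, under a decreasing rescaling, to the third point of the critical orbit of $Rg$, which lies to the right of its critical point. Now $g^2(G)$ contains $z_5$ and $z_6$, hence $c_n$. So $g^3(G)$ contains $z_6$ and $1$, hence $c_n$ and $1$. Therefore $g^4(G)=[0,1]$, and $|G|\ge K^{-4}$.

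The interior of $h_n(G)$ is the part of $I_0$ not covered by the cycle of level $n+1$. Its preimage under $f^{N-j}:I_j\to I_0$ is the corresponding part of $I_j$. By Lemma \ref{deriv} this preimage has length at least $|G||I_j|/K$. So the total length of the cycle decreases by a definite factor at each level.
\end{proof}

\section{Approximation of $R^nf$ by an analytic map}

By Proposition \ref{apriori} the maps $R^nf$ are uniformly Lipschitz. Let $\Omega$ be the set of their subsequential limits in the $C^0$ topology.

\begin{prop}\label{epstein}
$\Omega\subset\mathcal E_a$.
\end{prop}

\begin{proof}
At level $n$, let $F=f^{N-1}:V_1\to V_N$, let $P$ be its quadratic model, and let $\varepsilon_n$ be the error in Lemma \ref{key}. By Lemma \ref{deriv} and Proposition \ref{apriori}, the measure of $\bigcup_jV_j$ tends to zero. Since $Du$ is integrable,
$$\varepsilon_n\le3\int_{\bigcup_j V_j}|Du|\longrightarrow0 .$$

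Let $\hat h_n$ be the increasing affine map of $[0,1]$ onto $I_1$. The affine map $h_n$ sends $(-a,1+a)$ onto $V_N$, so we can define
$$\psi_n=\hat h_n^{-1}\circ P^{-1}\circ h_n\qquad\text{on }(-a,1+a).$$
This is a composition of real affine maps and of square roots of positive quantities. It therefore extends to an injective holomorphic function on $\mathbb C_a$ which takes nonreal points to nonreal points. Its real values are bounded independently of $n$, because $|V_1|\le K|I_1|$. By Montel's theorem, every subsequence of $(\psi_n)$ has a further subsequence converging locally uniformly on $\mathbb C_a$ to a holomorphic function.

We have $F^{-1}\circ h_n\circ R^nf=f\circ h_n$ on $[0,1]$. By Lemma \ref{key}(i) and $|V_1|\le K|I_1|$, it follows that
$$\big|\psi_n\circ R^nf-\hat h_n^{-1}\circ f\circ h_n\big|\le K\varepsilon_n .$$
Since $R^nf(1)=0$, the point $f(h_n(1))$ is an endpoint of $I_1$. It is not $1$, so it is the left endpoint. As $u$ is continuous at $c$ and $|I_0^n|\to0$, we get, uniformly in $x\in[0,1]$,
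$$1-\hat h_n^{-1}(f(h_n(x)))=\frac{1-f(h_n(x))}{1-f(h_n(1))}=(1+o(1))\Big(\frac{x-c_n}{1-c_n}\Big)^2 .$$
The left side lies in $[0,1]$. Hence $c_n\le1/2+o(1)$ and
$$\psi_n\circ R^nf=q_{c_n}+o(1).$$

Now let $g\in\Omega$. Choose a subsequence along which $R^nf\to g$, $\psi_n\to\psi$ and $c_n\to c'$. Then $0<c'\le1/2$, by Proposition \ref{apriori} and the above, and $\psi\circ g=q_{c'}$. Evaluating at $1$ and at $c'$ gives $\psi(0)=0$ and $\psi(1)=1$. So $\psi$ is not constant, and it is injective by Hurwitz's theorem. It is real on $[0,1]$, so it restricts to an increasing diffeomorphism of $[0,1]$. Thus $g=\psi^{-1}\circ q_{c'}\in\mathcal E_a$.
\end{proof}

\section{Convergence}\label{conv}

\begin{lem}\label{inv}
Every map in $\Omega$ is renormalizable, and $R(\Omega)=\Omega$.
\end{lem}

\begin{proof}
Suppose that $R^{n_k}f\to g$. By Proposition \ref{epstein}, $g$ is unimodal with a quadratic tip. The points $c_{n_k}$ converge to its unique maximum point, so each point of the critical orbit converges as well. By Proposition \ref{apriori}, the intervals $I_0^1$ and $I_1^1$ of $R^{n_k}f$ stay a definite distance apart, and the first has definite length. The remaining conditions in the definition of renormalizability are closed. Hence $g$ is renormalizable and $R^{n_k+1}f\to Rg$. This proves $R(\Omega)\subset\Omega$. Applying the same argument to a convergent subsequence of $R^{n_k-1}f$ shows that $g\in R(\Omega)$.
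\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{epstein} and Lemma \ref{inv}, $\Omega$ consists of infinitely renormalizable maps in $\mathcal E_a$, and $\Omega=R^n(\Omega)$ for every $n$. By Theorem \ref{analytic}, $\Omega=\{f_*\}$. The sequence $R^nf$ is precompact and has $f_*$ as its only limit point, so it converges to $f_*$.
\end{proof}

\begin{rem}
The proof covers every infinitely renormalizable map satisfying \eqref{u}, whether or not it is $C^2$. For a general $C^2$ map, $Du$ need not be integrable and \eqref{eps} is not available. We do not settle the question, raised in \cite{CMMT}, of uniqueness of the fixed point in $C^2$.
\end{rem}

\section{Slow convergence}\label{slowsec}

In this section $c$, $h$, $I_0^1$ and $I_1^1$ refer to $f_*$. Since $Rf_*=f_*$, we have $h(x)-c=-\lambda(x-c)$ for some $\lambda\in(0,1)$. Let $G$ be the open interval between $I_0^1$ and $I_1^1$. The intervals $G_n=h^n(G)$, $n\ge0$, are disjoint, and $|x-c|\asymp\lambda^n$ on $G_n$.

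Fix a smooth function $b$ with compact support in $G$ and $\max|b|=1$. Fix $t_*>0$ with $t_*\max|Db|\le1/2$. For a sequence $t$ of numbers in $[0,t_*]$ tending to zero, define
$$
\chi_t=\begin{cases}h^n\circ(\mathrm{id}+t_nb)\circ h^{-n}&\text{on }G_n,\ n\ge0,\\ \mathrm{id}&\text{elsewhere,}\end{cases}
\qquad\qquad f_t=f_*\circ\chi_t .
$$
The homeomorphism $\chi_t$ preserves each $G_n$, and it is a smooth diffeomorphism away from $c$.

\begin{proof}[Proof of Theorem \ref{slow}]
{\it Step 1: smoothness.} On $G_n$ we have
$$|\chi_t(x)-x|\le t_n\lambda^n,\qquad |D\chi_t-1|\le Kt_n,\qquad |D^2\chi_t|\le Kt_n\lambda^{-n},\qquad |Df_*|\le K\lambda^n .$$
The difference $v=f_t-f_*$ vanishes outside $\bigcup G_n$, and the chain rule gives
\begin{equation}\label{v}
|Dv|\le Kt_n\lambda^n,\qquad |D^2v|\le Kt_n\qquad\text{on }G_n .
\end{equation}
Since $t_n\to0$, the map $f_t$ is a $C^2$ unimodal map with $D^2f_t(c)=D^2f_*(c)\neq0$. By \eqref{v}, its function $\delta$ differs from that of $f_*$ by at most $Kt_n$ on $G_n$, and not at all elsewhere. The analytic map $f_*$ satisfies \eqref{def}, and $\int_{G_n}dx/|x-c|$ does not depend on $n$. So $f_t$ is $\Cabs$ whenever $\sum t_n<\infty$.

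{\it Step 2: renormalization.} The map $\chi_t$ is the identity on $I_1^1$. It preserves $I_0^1$, fixes its endpoints and $c$, and satisfies $h^{-1}\circ\chi_t\circ h=\chi_{\sigma t}$. So $f_t$ is renormalizable with the same intervals as $f_*$, and $f_t^2=f_*^2\circ\chi_t$ on $I_0^1$. Therefore
$$Rf_t=(h^{-1}\circ f_*^2\circ h)\circ(h^{-1}\circ\chi_t\circ h)=f_{\sigma t}.$$

{\it Step 3: the lower bound.} Let $m=\inf_G|Df_*|>0$. By Step 2,
$$\dist_0(R^nf_t,f_*)\ge\sup_{x\in G}|f_*(x+t_nb(x))-f_*(x)|\ge mt_n .$$
Take $d_*=mt_*$ and $t_n=\min(d_n,d_*)/m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonhyp}]
Take $t_n=\eta/(n+1)^2$ with $\eta>0$ small. By \eqref{v}, the maps $R^nf_t=f_{\sigma^nt}$ are $\Cabs$, stay within $K\eta$ of $f_*$ in $C^2$, and converge to $f_*$. Near a hyperbolic fixed point such an orbit would converge exponentially. But $\dist_0(R^nf_t,f_*)\ge m\eta/(n+1)^2$.
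\end{proof}

\end{document}
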